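# Vacuum force on the atoms of a dense medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from an atomic model the vacuum force that bodies of arbitrary shape exert on a dense medium surrounding them. The medium is a stable cubic crystal of electrically and magnetically polarizable atoms, treated to all orders in the polarizability, with retardation and at any temperature. We prove that, in the limit of a small lattice spacing, the force on each atom is given by the divergence of an explicit stress tensor. This tensor contains only macroscopic response functions and one lattice sum. In a planar cavity it replaces the medium-assisted force that Tomaš obtained from the Raabe–Welsch tensor. The force on an atom of the medium varies as $d^{-4}$ near a mirror, rather than as $d^{-2}$, and reduces to the full Casimir–Polder force at low density. It differs between crystals of identical permittivity and in general has a component parallel to the mirror. The medium-assisted force on a thick slab varies as $d^{-3}$ at small distances. For nonmagnetic media and mirrors we give conditions under which its sign is the same for every symmetric slab and every distance.

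## I. INTRODUCTION

An isolated atom is attracted by a mirror [1], and one expects an atom belonging to a medium to be attracted as well. The Minkowski stress tensor, however, gives no force inside a homogeneous medium. Raabe and Welsch [2] therefore proposed to use the vacuum form of the Maxwell tensor with the macroscopic fields inserted. Tomaš [3] showed that their force on a slab consists of a screened Casimir force and a medium-assisted force. For an atom of the medium, the latter is Coulomb-like at small distances and one third of the Casimir–Polder force at large distances. He noted that a microscopic treatment was needed to understand this.

The proposal was subsequently criticized [4,5] and reinterpreted [6]. Pitaevskii [4] recalled that the macroscopic theory of fluids [7] contains a striction term, which is balanced by pressure in equilibrium. Burger, Fiedler and Buhmann [8] found that a three-particle calculation of the force between two immersed spheres supports the Minkowski tensor. They left open the prediction of the many-body force that a body induces in the medium itself. Guest atoms have been treated with a model cavity [9], and forces inside a medium have been studied for a one-dimensional chain [10].

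For classical fields more is known. The stress in a solid depends on its microstructure through electrostriction [11,12], and lattice-dependent surface forces have been derived rigorously for prescribed dipoles [13]. Closest to the present work, Dengler [14] averaged the Maxwell stress over the interstitial planes of a simple cubic lattice in a uniform static field. The tensor found below has the same algebraic form as his, and we claim no novelty for that form. These calculations do not determine the vacuum force, because vacuum fields contain all wavelengths down to the lattice spacing $a$. The net force on an atom at a distance $d$ from a body is smaller than the pull of one neighbour by a factor of order $(a/d)^4$.

The aim of this work is to control this cancellation to all orders in the density and for bodies of any shape. This answers the questions of Refs. [3,8] for crystalline media. In Sec. II we define the model, state the general result and specialize it to a planar cavity. Section III deals with the medium-assisted force on a slab and on an atom, and Sec. IV is a summary. The proof is given in the Appendices.

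## II. PRELIMINARIES

We use Gaussian units and imaginary frequencies $\omega=i\xi$, with $w=\xi/c$. The symbol $\sum_\xi$ stands for $k_BT$ times the Matsubara sum, with the $\xi=0$ term halved. At $T=0$ it stands for $(\hbar/2\pi)\int_0^\infty d\xi$.

Consider bodies with arbitrary permittivity $\varepsilon_B({\bf r},i\xi)$ and permeability $\mu_B({\bf r},i\xi)$, both bounded below by a positive constant. Perfect conductors are allowed. Let $\Omega$ be the open region outside the bodies. We require only that its boundary have zero volume. The field $({\bf E},{\bf H})$ produced by a polarization $({\bf P},{\bf M})$ in the presence of the bodies alone is given by the $6\times6$ Green operator

$$
G_B=-4\pi w\,[\,w\,{\rm diag}(\varepsilon_B,\mu_B)+{\cal C}\,]^{-1}\equiv G_0+S,\qquad {\cal C}({\bf E},{\bf H})=(-\nabla\times{\bf H},\nabla\times{\bf E}).
\tag{2.1}
$$

Here $G_0$ is the vacuum Green operator, and $\xi=0$ is understood as a limit. Since $\cal C$ is anti-Hermitian, $G_B$ is bounded on square-integrable fields uniformly in $\xi$, and its Hermitian part obeys ${\rm Re}\,G_B\le0$.

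The region $\Omega$ is filled with atoms fixed at the sites $\bf x$ of a simple (sc), body-centred (bcc) or face-centred (fcc) cubic lattice. The volume per site is $v=a^3$. No atom is closer to a body than some fixed fraction of $a$, and every compact part of $\Omega$ is completely filled once $a$ is small. The termination of the crystal is otherwise arbitrary.

The atoms are point dipoles with polarizability $\alpha={\rm diag}(\alpha_e,\alpha_m)=v\beta(i\xi)\ge0$. We let $a\to0$ at fixed $\beta$. This keeps fixed the Clausius–Mossotti quantities

$$
\chi={\rm diag}(\chi_e,\chi_m)=\frac{\beta}{1-4\pi\beta/3},\qquad \varepsilon=1+4\pi\chi_e,\qquad \mu=1+4\pi\chi_m .
\tag{2.2}
$$

Define $(G_aQ)({\bf x})=v\sum_{{\bf y}\ne{\bf x}}G_0({\bf x}-{\bf y})Q({\bf y})$ and $(S_aQ)({\bf x})=v\sum_{\bf y}S({\bf x},{\bf y})Q({\bf y})$, and let $W_a=G_a+S_a$ on the occupied sites. As in the usual coupled-dipole theory [15], the microscopic Green function is

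$$
{\cal G}_a({\bf r},{\bf r}')=G_B({\bf r},{\bf r}')+v\sum_{\bf x}G_B({\bf r},{\bf x})\,[X_aG_B(\cdot,{\bf r}')]({\bf x}),\qquad X_a=(1-\beta W_a)^{-1}\beta ,
\tag{2.3}
$$

where $G_0$ and its derivatives are omitted at coincident points.

We assume that the system is stable against spontaneous polarization, in the sense that

$$
{\rm Re}\,(1-\beta^{1/2}W_a\beta^{1/2})\ge\delta>0
\tag{2.4}
$$

for all $\xi$ and all small $a$. We assume the same for the infinite crystal without bodies.

This is not a low-density assumption. Suppose that $\beta(i\xi)\le\beta(0)$, that $\beta$ vanishes as $\xi\to\infty$, and that the atoms, pictured as touching spheres, do not overlap the bodies. Then Eq. (2.4) holds for any bodies if the static $\varepsilon$ and $\mu$ are below $4.2$ (sc), $7.3$ (bcc) or $9.5$ (fcc). This is shown in Appendix A.

### A. Stress tensor

Between the atoms there is vacuum, so the stress there is unambiguous:

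$$
T_{ij}=\frac1{4\pi}\Big\langle E_iE_j+H_iH_j-\tfrac12\delta_{ij}(E^2+H^2)\Big\rangle,\qquad
\langle E_iE_j\rangle=2\sum_\xi({\cal G}_a-G_0)^{ee}_{ij}({\bf r},{\bf r}).
\tag{2.5}
$$

The second relation is the fluctuation-dissipation theorem, and $\langle H_iH_j\rangle$ is given likewise by the magnetic block. The tensor $T$ is divergence-free between the atoms. Its flux through a small sphere around an atom is the mean Lorentz force $\langle{\bf p}\cdot\partial_i{\bf E}+{\bf m}\cdot\partial_i{\bf H}\rangle$, that is,

$$
F_i({\bf x})=2\sum_\xi{\rm tr}\,[\alpha\,\partial_i{\cal G}_a({\bf x},{\bf x})],
\tag{2.6}
$$

with the derivative acting on the first argument.

Now let ${\cal G}^{\rm sc}$ be the macroscopic Green function of the bodies embedded in the medium (2.2), minus that of the unbounded medium. We write $\langle E_iE_j\rangle_{\rm sc}=2\sum_\xi{\cal G}^{{\rm sc},ee}_{ij}({\bf r},{\bf r})$. In correlators containing ${\bf D}=\varepsilon{\bf E}$ or ${\bf P}=\chi_e{\bf E}$, the response functions are placed under the frequency sum. In the cubic axes, define

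$$
\sigma_{ij}=\Big\langle\frac{E_iD_j-\frac12\delta_{ij}E^2}{4\pi}+2\pi\eta_0(\delta_{ij}P^2+2P_iP_j)+2\pi\gamma\,\delta_{ij}P_i^2\Big\rangle_{\rm sc}+({\bf E},{\bf D},{\bf P}\to{\bf H},{\bf B},{\bf M}),
\tag{2.7}
$$

with no sum over $i$ and with $\gamma=1-5\eta_0$. The number $\eta_0$ is the lattice sum (B3):

$$
\eta_0\simeq-0.172\ ({\rm sc}),\qquad 0.315\ ({\rm bcc}),\qquad 0.302\ ({\rm fcc}).
\tag{2.8}
$$

Our main result is that, under the assumptions above, the following two statements hold as $a\to0$.

**(i)** Uniformly on compact subsets of $\Omega$, the force on an individual atom obeys

$$
\frac{F_i({\bf x})}{v}-\partial_j\sigma_{ij}({\bf x})\to0 .
\tag{2.9}
$$

**(ii)** Take a closed surface in $\Omega$ made of finitely many rectangles parallel to the cube faces. Shift each by $O(a)$ so that it lies midway between atomic planes. The total force on the enclosed bodies and atoms tends to $\oint\sigma\cdot d{\bf A}$. In a stratified system with complete atomic planes parallel to a cube face, the force per unit area on everything between two planes $z<z'$ in $\Omega$ tends to $\sigma_{zz}(z')-\sigma_{zz}(z)$.

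No cutoff or subtraction is applied to the forces in these statements. The unbounded medium drops out because the force on each atom of a perfect crystal vanishes by symmetry.

The Minkowski part of $\sigma$ is divergence-free in $\Omega$. The force on an atom is therefore, to leading order in $a$,

$$
F_i=v\Big[\partial_i\big\langle\tfrac12{\bf E}\cdot{\bf P}+2\pi\eta_0P^2+2\pi\gamma P_i^2\big\rangle_{\rm sc}+4\pi\eta_0\sum_j\partial_j\langle P_iP_j\rangle_{\rm sc}\Big]+({\bf E},{\bf P}\to{\bf H},{\bf M}).
\tag{2.10}
$$

To first order in the density, this is the Casimir–Polder force in any geometry.

### B. Force in a planar cavity

Let the system be stratified along $\hat{\bf z}$, whose components in the cubic axes are $l_i$. The macroscopic correlators are then diagonal and isotropic in the plane. Hence, with $P_\parallel^2$ the sum over both lateral components,

$$
\langle P_i^2\rangle_{\rm sc}=l_i^2\langle P_z^2\rangle_{\rm sc}+\tfrac12(1-l_i^2)\langle P_\parallel^2\rangle_{\rm sc}.
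\tag{2.11}
$$

Equation (2.7) now gives

$$
\sigma_{zz}=\sigma^{\rm Mink}_{zz}+\frac1{8\pi}\big\langle c^e_\parallel E_\parallel^2+c^e_\perp E_z^2+c^m_\parallel H_\parallel^2+c^m_\perp H_z^2\big\rangle_{\rm sc},
\tag{2.12}
$$

where

$$
c^e_\parallel=(\varepsilon-1)[1+\eta(\varepsilon-1)],\qquad c^e_\perp=(\varepsilon-1)[1+(1-2\eta)(\varepsilon-1)],\qquad
\eta=\eta_0+\frac\gamma2\Big(1-\sum_il_i^4\Big).
\tag{2.13}
$$

The coefficients $c^m$ follow by replacing $\varepsilon$ with $\mu$. For bcc and fcc crystals, $0<\eta<1/2$ in every orientation.

The fluid tensor of Ref. [7], with the Clausius–Mossotti law, corresponds to $\eta=1/3$. The Raabe–Welsch tensor also has the form (2.12), but with

$$
c^e_\parallel=-c^e_\perp=\varepsilon-1,\qquad c^m_\perp=-c^m_\parallel=\mu(\mu-1).
\tag{2.14}
$$

No value of $\eta$ reproduces Eq. (2.14), since $c^e_\perp$ and $c^m_\parallel$ have the opposite sign already at first order in the density.

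Consider a layer $0<z<L$ of the medium, bounded by stacks with reflection coefficients $r^q_\mp$, where $q=p,s$. Put $n^2=\varepsilon\mu$, $\kappa=(k^2+n^2w^2)^{1/2}$ and

$$
{\cal A}_q=\frac{2r^q_-r^q_+e^{-2\kappa L}}{1-r^q_-r^q_+e^{-2\kappa L}},\qquad
{\cal B}_q=\frac{r^q_-e^{-2\kappa z}+r^q_+e^{-2\kappa(L-z)}}{1-r^q_-r^q_+e^{-2\kappa L}} .
\tag{2.15}
$$

The multilayer Green function (Appendix B of Ref. [3]) gives

$$
\begin{aligned}
\langle E_z^2\rangle_{\rm sc}&=2\sum_\xi\int_0^\infty\frac{k\,dk}{\varepsilon\kappa}\,k^2({\cal A}_p+{\cal B}_p),\\
\langle E_\parallel^2\rangle_{\rm sc}&=-2\sum_\xi\int_0^\infty\frac{k\,dk}{\varepsilon\kappa}\big[\kappa^2({\cal A}_p-{\cal B}_p)+n^2w^2({\cal A}_s+{\cal B}_s)\big].
\end{aligned}
\tag{2.16}
$$

The magnetic correlators follow from $\varepsilon\leftrightarrow\mu$, $p\leftrightarrow s$. Therefore

$$
\sigma_{zz}=\frac1{2\pi}\sum_\xi\int_0^\infty k\,dk\sum_q\big[\kappa{\cal A}_q+U_q({\cal A}_q+{\cal B}_q)-V_q({\cal A}_q-{\cal B}_q)\big],
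\tag{2.17}
$$

with

$$
U_p=\frac1{2\kappa}\Big(\frac{c^e_\perp k^2}{\varepsilon}-c^m_\parallel\,\varepsilon w^2\Big),\qquad V_p=\frac{\kappa\,c^e_\parallel}{2\varepsilon}.
\tag{2.18}
$$

Exchanging $\varepsilon\leftrightarrow\mu$ and $c^e\leftrightarrow c^m$ gives $U_s$ and $V_s$.

Now place a symmetric slab, with Fresnel coefficients $r^q$ and $t^q$, at distances $d_1$ and $d_2$ from mirrors with reflection coefficients $R^q_1$ and $R^q_2$. We take the slab parallel to a cube face, so that $\eta=\eta_0$. Since the stress is evaluated inside the medium, the slab includes an equal coating of the medium on each side. The coating may be made arbitrarily thin after the limit $a\to0$.

Put $x_j=R^q_je^{-2\kappa d_j}$ and $N^q=1-r^q(x_1+x_2)+[(r^q)^2-(t^q)^2]x_1x_2$. Seen from side 2, the slab and mirror 1 together have the reflection coefficient $r^q+(t^q)^2x_1/(1-r^qx_1)$, and similarly from side 1. Across the slab, the quantities (2.15) thus change by

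$$
\Delta{\cal A}_q=2r^q\,\frac{x_2-x_1}{N^q},\qquad
\Delta({\cal A}_q\pm{\cal B}_q)=\pm\big[(1\pm r^q)^2-(t^q)^2\big]\frac{x_2-x_1}{N^q}.
\tag{2.19}
$$

The force per unit area towards mirror 2 is then $f_s=f_L+f_A$, where

$$
f_L=\frac1\pi\sum_\xi\int_0^\infty k\,dk\,\kappa\sum_qr^q\,\frac{x_2-x_1}{N^q}
\tag{2.20}
$$

is the ordinary Lifshitz force and

$$
f_A=\frac1{2\pi}\sum_\xi\int_0^\infty k\,dk\sum_q\Big\{U_q\big[(1+r^q)^2-(t^q)^2\big]+V_q\big[(1-r^q)^2-(t^q)^2\big]\Big\}\frac{x_2-x_1}{N^q}
\tag{2.21}
$$

is the medium-assisted force. If the coefficients (2.14) are used in place of (2.13), $f_L+f_A$ becomes exactly the sum of the screened and medium-assisted forces of Ref. [3].

## III. MEDIUM-ASSISTED FORCE

### A. Force on a slab

Let the cavity be semi-infinite, so that $x_1=0$, and write $d_2=d$ and $R^q_2=R^q$. In Ref. [3] the sign of the medium-assisted force was read off for ideal mirrors. Equation (2.21) gives a sign rule for real ones.

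The numbers $r^q\pm t^q$ are the reflection coefficients of half of the slab backed by an ideal electric or magnetic wall. At imaginary frequency a passive stack has a nonnegative surface impedance, so these numbers lie in $[-1,1]$. It follows that

$$
(1\pm r^q)^2-(t^q)^2=(1\pm r^q+t^q)(1\pm r^q-t^q)\ge0,\qquad N^q>0 .
\tag{3.1}
$$

Suppose that the medium is nonmagnetic and that $c^e_\parallel,c^e_\perp\ge0$. The latter condition always holds for bcc and fcc crystals, and it holds for sc crystals when $\varepsilon<6.8$. Then $U_p,V_p\ge0$, $U_s\le0$ and $V_s=0$. Every term of Eq. (2.21) is therefore nonnegative if $R^p\ge0\ge R^s$.

A homogeneous nonmagnetic mirror of permittivity $\varepsilon_m$ satisfies these inequalities when $\varepsilon_m\ge\varepsilon$, and the reversed ones when $\varepsilon_m\le\varepsilon$. Thus, *if $\varepsilon_m-\varepsilon$ has one sign at all imaginary frequencies, $f_A$ has that sign for every passive symmetric slab, at every distance and temperature.*

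The sign is not a property of the mirror alone, however. For a purely magnetic bcc or fcc medium, $U_p\le0$, $V_p=0$ and $U_s,V_s\ge0$. The force $f_A$ due to a conducting mirror is then repulsive.

#### 1. Small distances

Let $T=0$, and let $d$ be much larger than $a$ but much smaller than the absorption wavelengths. We may then set $\kappa=k$ in the integrand. Take a nonmagnetic system with a thick slab of permittivity $\varepsilon_s$, and put $r=(\varepsilon_s-\varepsilon)/(\varepsilon_s+\varepsilon)$ and $R=(\varepsilon_m-\varepsilon)/(\varepsilon_m+\varepsilon)$. With $u=2kd$,

$$
f_s=\frac{\hbar}{16\pi^2d^3}\int_0^\infty d\xi\left[r+\frac{c^e_\perp\varepsilon_s^2+c^e_\parallel\varepsilon^2}{\varepsilon(\varepsilon_s+\varepsilon)^2}\right]\int_0^\infty\frac{R\,u^2\,du}{e^u-rR}.
\tag{3.2}
$$

With the coefficients (2.14), the bracket collapses to $r/\varepsilon$. This is the screening found in Ref. [3], which left only a medium-assisted remainder of order $1/d$. With the microscopic coefficients there is no such collapse. The medium-assisted force varies as $d^{-3}$, like the van der Waals force, and survives at this order even for $r=0$.

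#### 2. Large distances

At $T=0$ and large $d$, the response functions take their static values. For a perfectly conducting slab and mirror, $r^p=R^p=1$, $r^s=R^s=-1$ and $t^q=0$. At fixed $\kappa$, the frequency integration replaces $k^2$ by $2\kappa^2/3$ and $n^2w^2$ by $\kappa^2/3$. We obtain

$$
f_s=\frac{\pi^2\hbar c}{240\,n\,d^4}\left[1+\frac{c^e_\perp}{3\varepsilon}-\frac{2c^m_\parallel}{3\mu}\right].
\tag{3.3}
$$

For a dilute nonmagnetic medium the bracket is $1+(\varepsilon-1)/3$, whereas Eq. (2.14) would give $1-(\varepsilon-1)/3$.

### B. Force on the cavity medium

Let a single mirror occupy $z<0$, with any orientation relative to the crystal. From Eqs. (2.9) and (2.17), the normal force on an atom at $z=d$ is

$$
F_z=-\frac v{2\pi}\sum_\xi\int_0^\infty k\,dk\,e^{-2\kappa d}\left\{\Big[\frac{c^e_\perp k^2+c^e_\parallel\kappa^2}{\varepsilon}-c^m_\parallel\varepsilon w^2\Big]R^p+\Big[\frac{c^m_\perp k^2+c^m_\parallel\kappa^2}{\mu}-c^e_\parallel\mu w^2\Big]R^s\right\}.
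\tag{3.4}
$$

At low density, $vc^{e}\to4\pi\alpha_{e}$ and $vc^{m}\to4\pi\alpha_{m}$. Equation (3.4) then becomes the force on an isolated atom, as given in Ref. [3] for comparison. There is thus no separate collective force in a dilute crystal. The Coulomb-like law arises because $c_\perp=-c_\parallel$ in Eq. (2.14), which cancels the leading power of $k$.

The cubic term of Eq. (2.7), together with Eq. (2.11), also gives a force parallel to the mirror:

$$
{\bf F}_\parallel=2\pi\gamma v\,\boldsymbol\tau\,\frac{\partial}{\partial z}\Big\langle P_z^2-\tfrac12P_\parallel^2+M_z^2-\tfrac12M_\parallel^2\Big\rangle_{\rm sc},\qquad
\tau_i=l_i^3-l_i\sum_jl_j^4 .
\tag{3.5}
$$

The vector $\boldsymbol\tau$ vanishes only for the $\{100\}$, $\{110\}$ and $\{111\}$ orientations.

For a nonmagnetic system at small distances and $T=0$, the two components combine into

$$
{\bf F}=-\frac{3\hbar v}{32\pi^2d^4}\int_0^\infty d\xi\,\frac{\varepsilon-1}{\varepsilon}\,\frac{\varepsilon_m-\varepsilon}{\varepsilon_m+\varepsilon}\Big\{\big[2+(1-\eta)(\varepsilon-1)\big]\hat{\bf z}+\frac\gamma2(\varepsilon-1)\boldsymbol\tau\Big\}.
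\tag{3.6}
$$

Two consequences follow. First, sc and fcc crystals with the same $v$ and $\alpha$ have the same $\varepsilon(\omega)$ and the same density derivative of $\varepsilon$, yet they feel different forces. So do two orientations of one crystal. No tensor built from these macroscopic data alone can therefore give the vacuum force on a medium, in line with the static result of Ref. [14].

Second, a flat isotropic mirror shears an optically isotropic crystal. Since ${\bf F}_\parallel$ depends on $z$, the force has a nonzero curl. It is not the gradient of a single-atom potential.

Far from a perfectly conducting mirror at $T=0$, the same frequency integration as in Eq. (3.3) makes the lateral force vanish. The normal force contains only $2c^e_\parallel+c^e_\perp=(\varepsilon-1)(\varepsilon+2)$ and its magnetic counterpart. Using Eq. (2.2), we find, with static values,

$$
F_z=-\frac{3\hbar c}{2\pi n\,d^5}\left[\alpha_e\frac{(\varepsilon+2)^2}{9\varepsilon}-\alpha_m\frac{(\mu+2)^2}{9\mu}\right].
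\tag{3.7}
$$

This law is independent of the lattice and of its orientation. For a nonmagnetic medium, its ratio to the Casimir–Polder force is $(\varepsilon+2)^2/(9\varepsilon^{3/2})$. The ratio equals 1 at low density and has its minimum, about $0.48$, at $\varepsilon=6$.

## IV. SUMMARY

We have derived the vacuum force on a dense medium from the Lorentz forces on its atoms. For a stable cubic crystal surrounding arbitrary passive bodies, the force on each atom is given by the divergence of the tensor (2.7). In a planar cavity, Eqs. (2.21) and (3.4) replace the medium-assisted forces of Ref. [3]. They have the usual van der Waals and Casimir–Polder exponents, obey a sign rule for real mirrors, and in general depend on the crystal structure. The force on an atom also has a lateral component.

The result concerns the electromagnetic force on linearly polarizable atoms held at their sites. In a real crystal this force is balanced by short-range elastic forces, as it is by pressure in a fluid [4], so there is no conflict with the Lifshitz theory. We have not treated disordered media, and the proof gives no rate of convergence in $a$.

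## APPENDIX A: GREEN FUNCTION

Below, $C$ and $C_N$ denote constants independent of $a$ and $\xi$, and limits are taken as $a\to0$ at fixed $\xi$. Lattice functions are regarded as step functions on the Wigner–Seitz cells, so that all operators act in $L^2$. Functions defined on the occupied sites are extended by zero. The Fourier transform of $G_0$ is

$$
\hat G_0({\bf q})=-\frac{4\pi}{q^2+w^2}\begin{pmatrix}{\bf qq}+w^2& iw\,{\bf q}\times\\ -iw\,{\bf q}\times&{\bf qq}+w^2\end{pmatrix}.
\tag{A1}
$$

It is smooth and homogeneous of degree zero in $({\bf q},w)\ne0$.

### 1. Lattice operators

Let $\psi\ge0$ be a smooth radial function of unit integral, supported in the unit ball. Put

$$
\psi_R({\bf r})=\frac{\psi({\bf r}/R)}{R^3\Psi(wR)},\qquad \Psi(s)=\int d^3r\,\psi({\bf r})\frac{\sinh sr}{sr}.
\tag{A2}
$$

The function $\Psi\ge1$ grows exponentially. By the mean-value theorem, $\psi_R*f=f$ at the centre of any ball of radius $R$ in which $(\nabla^2-w^2)f=0$. This equation holds for $G_0$ away from the source, and for $S$ in each argument throughout $\Omega$. A point dipole can therefore be spread over a ball without changing any interaction except that with itself. This device goes back to Onsager [16].

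Choose $R$ to be a fixed fraction of $a$, so small that the balls overlap neither each other nor the bodies. The map $I_aQ=v\sum_{\bf x}Q({\bf x})\psi_R(\cdot-{\bf x})$ is uniformly bounded. Removing the self-interaction, we have

$$
G_a=I_a^\dagger G_0I_a+\lambda_a,\qquad S_a=I_a^\dagger SI_a,\qquad
\lambda_a=\frac{4\pi v}{3}\int\frac{d^3q}{(2\pi)^3}\,\hat\psi_R^2\,\frac{q^2+3w^2}{q^2+w^2}.
\tag{A3}
$$

Hence $G_a$ and $S_a$ are bounded uniformly in $a$ and $\xi$.

Equation (A3) also yields the stability criterion of Sec. II. For this purpose, take uniformly filled touching balls, with packing fraction $\varphi$. Since ${\rm Re}\,G_B\le0$, we have ${\rm Re}\,W_a\le\lambda_a$. Moreover, $\lambda_a\le4\pi/\varphi$ always, and $\lambda_a\to4\pi/(3\varphi)$ as $aw\to0$. The first bound covers the high frequencies, where $\beta$ is small. The second covers the rest if $4\pi\beta(0)/3<\varphi$, that is, if the static $\varepsilon$ and $\mu$ are below $(1+2\varphi)/(1-\varphi)$.

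We return to smooth $\psi$. Poisson summation over the reciprocal lattice gives the Fourier symbol of $G_a$ on the full lattice (compare the Ewald representations in Refs. [14,17]):

$$
\hat G_a({\bf q})=\lambda_a+\sum_{\bf K}\hat\psi_R({\bf q+K})^2\,\hat G_0({\bf q+K})\ \longrightarrow\ \hat G_0({\bf q})+\frac{4\pi}3 .
\tag{A4}
$$

To obtain the limit, note that by cubic symmetry the terms ${\bf K}\ne0$ tend to $-(4\pi/3)\sum_{{\bf K}\ne0}\hat\psi_R({\bf K})^2$. By Parseval's identity, $\lambda_a$ tends to $(4\pi/3)\sum_{\bf K}\hat\psi_R({\bf K})^2$. Stability of the infinite crystal, applied to the limit at large transverse $\bf q$, also shows that $1-4\pi\beta/3\ge\delta$.

It follows that $G_a\to G_0+4\pi/3$ strongly. Indeed, this holds on samples of smooth band-limited functions, and uniform boundedness extends it to $L^2$.

Likewise, $S_a\to S$ strongly on $L^2(\Omega)$. For smooth $f$ with compact support in $\Omega$, we may spread the dipoles $vf({\bf x})$ over balls of a small *fixed* radius $R_0$ without changing $SI_af$ in $\Omega$. The spread source is a Riemann sum converging in $L^2$ to $\psi_{R_0}*f$, and $S(\psi_{R_0}*f)=Sf$. Finally, $I_a^\dagger g\to g$ for $g\in L^2(\Omega)$, because this is true for continuous $g$ of compact support.

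Strong convergence passes to the inverses when these are uniformly bounded, which is guaranteed by Eq. (2.4). Thus

$$
\|X_a\|\le C,\qquad X_a\to X=(1-\chi G_B)^{-1}\chi\quad\text{strongly on }L^2(\Omega).
\tag{A5}
$$

The operator $X$ is the response of the macroscopic medium filling $\Omega$.

### 2. Infinite crystal

We need three kinds of point source $J$, located at $\bf r$:

1. a unit dipole at ${\bf r}={\bf x}+a{\bf y}$, whose distance from all sites is at least a fixed fraction of $a$;
2. a unit dipole at a site;
3. the derivative of the second source with respect to its position.

We assign them the orders $m=0,0,1$, and put $\hat J=1,\,1,\,-iq_i$, respectively. We decrease $R/a$ if necessary, so that the ball around the first source overlaps no other ball.

Apart from the phase $e^{-i{\bf q\cdot r}}$, the vacuum field $g=G_0J$ on the sites has the transform

$$
\hat g({\bf q})=\sum_{\bf K}\big(\hat\psi_R^2\,\hat G_0\hat J\big)({\bf q+K})\,e^{-i{\bf K\cdot r}}-v\int\frac{d^3q'}{(2\pi)^3}\big(\hat\psi_R^2\,\hat G_0\hat J\big)({\bf q}').
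\tag{A6}
$$

The last term, the self-field, is absent for the first source. For the third source only its off-diagonal blocks survive the angular integration, and it equals $w$ times a bounded continuous function of $aw$.

The terms ${\bf K}\ne0$ sum to $a^{-m}\Phi(a{\bf q},aw)$. The function $\Phi$ is smooth on the Brillouin zone and, together with its $\bf q$-derivatives, exponentially small at large $aw$. For $m=1$, the symmetry ${\bf K}\to-{\bf K}$ gives $\Phi(0,0)=0$. Combining this with the homogeneity of $\hat G_0$, we have on the zone

$$
|\partial_{\bf q}^j\hat g|\le C_j(q+w)^{m-j},\qquad \hat g\to\hat G_0\hat J+\ell ,
\tag{A7}
$$

where $\ell$ is a polynomial in $\bf q$ of degree at most $m$. For the second source, $\ell=4\pi/3$. For the first,

$$
\ell({\bf y})=\sum_{{\bf K}\neq0}\big(\hat\psi_R^2\,\hat G_0\big)({\bf K})\big|_{w=0}\,e^{-ia{\bf K\cdot y}} .
\tag{A8}
$$

Thus $\ell({\bf y}){\bf P}$ is the electrostatic field of the uniformly polarized lattice, normalized to zero cell average.

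In the infinite crystal, $J$ produces the local field $e=(1-G_a\beta)^{-1}g$ and the polarization $u=\beta e$. The matrix $(1-\hat G_a\beta)^{-1}$ is bounded by stability, and $\hat G_a$ obeys the bounds (A7) with $m=0$. Therefore $\hat e$ obeys the same bounds as $\hat g$.

We now apply the standard dyadic estimate [18]. Split $\hat e$ smoothly into one piece with $q\lesssim w$ and pieces with $q\sim\Lambda=2^j\gtrsim w$. The last piece covers the remainder of the zone. If $aw\gtrsim1$, one piece is enough. Integration by parts produces no boundary terms, because the integrand is periodic. It bounds each piece in real space by $C_N\Lambda^{3+m}(1+\Lambda|{\bf x-r}|)^{-N}$, with $\Lambda=w$ for the first piece. Summing, we get for every $N$

$$
|e({\bf x})|\le C_N\,|{\bf x-r}|^{-3-m}\,(1+w|{\bf x-r}|)^{-N}.
\tag{A9}
$$

Each piece converges by dominated convergence, and the bounds on the pieces are summable. Hence $e$ converges pointwise away from $\bf r$ and, by Eq. (A9), in $L^2$ outside any fixed ball around $\bf r$.

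The limit is read off from the symbols. With $X^\infty=(1-\chi G_0)^{-1}\chi$ and $X^\infty=\chi+X^\infty G_0\chi$,

$$
J+u\ \to\ J+X^\infty(G_0J+\ell\,\delta_{\bf r})=J'+X^\infty G_0J',\qquad J'=J+\chi\,\ell\,\delta_{\bf r}.
\tag{A10}
$$

Seen from a distance, the source therefore acts as the point source $J'$ in the macroscopic medium. Away from $\bf r$, the local field $e$ tends to the macroscopic field of $J'$ plus $4\pi/3$ times the macroscopic polarization.

### 3. Crystal with bodies

We use the pairing $\langle f,g\rangle=\int f^T{\rm diag}(1,-1)\,g$, in which all Green operators are symmetric by reciprocity. Let $J_1$ and $J_2$ be sources in a compact part of $\Omega$. Let $\Delta$ be $\langle J_1,{\cal G}_aJ_2\rangle$ minus its value in the infinite crystal.

Split each $u_j$ of the preceding subsection into its parts on occupied and on empty sites, $u_j=u_j^{\rm in}+u_j^{\rm out}$. Define

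$$
Q_j=J_j+u_j^{\rm in},\qquad \rho_j=\big(SQ_j-G_au_j^{\rm out}\big)\big|_{\rm occupied\ sites}.
\tag{A11}
$$

Substitution in the coupled-dipole equations shows that the actual induced polarization is

$$
X_aG_BJ_j=u_j^{\rm in}+X_a\rho_j .
\tag{A12}
$$

Using this for $j=2$, we find

$$
\Delta=\langle J_1,SQ_2\rangle-\langle G_0J_1,u_2^{\rm out}\rangle+\langle X_aG_BJ_1,\rho_2\rangle .
$$

We insert Eq. (A12) for $j=1$ and use $G_0J_1+G_au_1^{\rm in}=e_1-G_au_1^{\rm out}$. This gives the exact identity

$$
\Delta=\langle Q_1,SQ_2\rangle-\langle e_1-G_au_1^{\rm out},u_2^{\rm out}\rangle+\langle\rho_1,X_a\rho_2\rangle .
\tag{A13}
$$

The short-distance singularities of the infinite crystal have now been removed. The fields near the sources enter only through the smooth kernel $S$.

To pass to the limit, fix $R_0$ so that the ball of radius $4R_0$ around each source lies in $\Omega$. Let $\zeta$ be a smooth cutoff, equal to 1 within $R_0$ of the source and to 0 beyond $2R_0$. In Eq. (A13) we may replace $Q_j$ by the sum of

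$$
Q_j^{\rm near}=\psi_{R_0}*(J_j+\zeta u_j)\qquad\text{and}\qquad Q_j^{\rm far}=(1-\zeta)u_j^{\rm in},
\tag{A14}
$$

where $\zeta u_j$ is treated as a set of point dipoles.

By Eq. (A9), $Q_j^{\rm far}$, $u_j^{\rm out}$ and the restriction of $e_j$ to the empty sites converge in $L^2$. Their norms are at most $C_N(1+w)^{-N}$.

The same is true of $Q_j^{\rm near}$. Its support is bounded, and its value at a point is the smeared source plus the pairing of $u_j$ with a smooth test function. On the zone, the lattice transform of that test function converges and is bounded by $C_N(1+q)^{-N}(1+w)^{-N}$. The transform $\hat u_j$ converges and is bounded by $C(1+q+w)$. Parseval's identity and dominated convergence give the claim.

In particular,

$$
\rho_j=I_a^\dagger SQ_j^{\rm near}+S_aQ_j^{\rm far}-G_au_j^{\rm out}
$$

converges in $L^2$. Every term of Eq. (A13) now consists of $L^2$-convergent vectors and uniformly bounded, strongly convergent operators, so it converges.

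The constant $4\pi/3$ disappears in the limit. It cancels between $e_1$ and $G_au_1^{\rm out}$ in the second term. It does not contribute to $\rho_j$, because the occupied and empty regions are disjoint.

What remains is the right-hand side of Eq. (A13) for the continuous medium, with $G_0$, $X$ and $J_j'$ in place of $G_a$, $X_a$ and $J_j$. The algebra leading to Eq. (A13) applies equally to that medium. It holds first for smooth sources and then, by continuity, for point sources. We conclude that

$$
\Delta\to\langle J_1',{\cal G}^{\rm sc}J_2'\rangle,\qquad |\Delta|\le C_N(1+w)^{-N}.
\tag{A15}
$$

The bound allows the limit to be taken under $\sum_\xi$ at any temperature. The argument applies to any convergent sequence of positions $\bf r$ and offsets $\bf y$. The convergence, including that of the frequency sums, is therefore locally uniform in these variables.

## APPENDIX B: CALCULATION OF EQ. (2.7)

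Apply Eq. (A15) to two sources of the first kind at the same point. The difference between the field correlations in the actual system and in the infinite crystal then tends to the $\langle\ \rangle_{\rm sc}$ correlations of

$$
{\bf E}+\ell({\bf y}){\bf P}\qquad\text{and}\qquad{\bf H}+\ell({\bf y}){\bf M}.
\tag{B1}
$$

It remains to average the Maxwell tensor of these fields over an interstitial plane. For the sc lattice this is the static calculation of Ref. [14]. We give it for all three lattices.

Let $z$ now be a cubic axis and $b$ the spacing of the atomic planes. Let $\bf K$ run over the reciprocal lattice of one plane. Successive planes are shifted laterally by a vector $\bf s$, and $\varsigma_{\bf K}=e^{i{\bf K\cdot s}}=\pm1$. Put $\boldsymbol\nu_\pm=i{\bf K}\mp K\hat{\bf z}$.

At a distance $|z|$ above or below it, one plane produces the harmonic $(2\pi b/K)\,e^{-K|z|}\,\boldsymbol\nu_\pm(\boldsymbol\nu_\pm\cdot{\bf P})$. Summing the geometric series over the planes, we obtain on a midplane

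$$
\ell{\bf P}=4\pi P_z\hat{\bf z}+\sum_{{\bf K}\ne0}\frac{2\pi b}{K}\,h_{\bf K}\big[\boldsymbol\nu_+(\boldsymbol\nu_+\cdot{\bf P})+\varsigma_{\bf K}\boldsymbol\nu_-(\boldsymbol\nu_-\cdot{\bf P})\big]e^{i{\bf K\cdot r}_\parallel},\qquad
h_{\bf K}=\frac{e^{-Kb/2}}{1-\varsigma_{\bf K}e^{-Kb}} .
\tag{B2}
$$

The first term compensates the contact field $-4\pi P_z\hat{\bf z}$ located on the planes, so that the cell average vanishes. The uniform part of the electric field in Eq. (B1) is therefore $({\bf E}_\parallel,D_z)$.

In the cell average of $T_{iz}$, the harmonic $\bf K$ pairs with $-\bf K$. We use $\boldsymbol\nu_\pm(-{\bf K})=-\boldsymbol\nu_\mp({\bf K})$, $\boldsymbol\nu_\pm^2=0$ and $\boldsymbol\nu_+\cdot\boldsymbol\nu_-=-2K^2$. Products of two waves coming from the same side then cancel. The remaining products give

$$
\pi b^2\sum_{{\bf K}\ne0}\frac{\varsigma_{\bf K}h_{\bf K}^2}{K}\big[\nu_{-,i}(\boldsymbol\nu_-\cdot{\bf P})^2-\nu_{+,i}(\boldsymbol\nu_+\cdot{\bf P})^2\big].
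$$

By fourfold symmetry, $K_iK_j$ may be replaced by $K^2\delta_{ij}/2$ for lateral indices. Only one sum is then needed:

$$
\eta_0=-\frac12\sum_{{\bf K}\ne0}\frac{\varsigma_{\bf K}\,(Kb)^2e^{-Kb}}{(1-\varsigma_{\bf K}e^{-Kb})^2}.
\tag{B3}
$$

The electric part of the averaged stress is

$$
\overline T_{zz}=\frac{D_z^2-E_\parallel^2}{8\pi}+2\pi\eta_0(P_\parallel^2-2P_z^2),\qquad
\overline T_{xz}=\frac{E_xD_z}{4\pi}+4\pi\eta_0P_xP_z .
\tag{B4}
$$

The magnetic part is identical in form. These expressions and their cyclic permutations are the components of Eq. (2.7).

In Eq. (B3), $Kb=\vartheta\,(j_1^2+j_2^2)^{1/2}$ with integers $j_1$ and $j_2$. Here $\vartheta=2\pi$, $\pi$ and $\sqrt2\,\pi$ for the sc, bcc and fcc lattices, respectively. The sign is $\varsigma=1$ for sc and $\varsigma=(-1)^{j_1+j_2}$ otherwise. The series converges exponentially, and summing its first shells gives Eq. (2.8). For the sc lattice, $-\eta_0$ is the constant $M=0.171599$ of Ref. [14].

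We can now prove statements (i) and (ii). In the infinite crystal, the force on every atom vanishes by inversion symmetry. Its stress, although it diverges as $a\to0$, therefore has zero flux through each closed surface in (ii). It also has the same average on any two parallel midplanes. Thus only the difference considered in Eq. (B1) contributes.

Each face of the surface consists of complete cells and of edge strips of area $O(a)$. On the complete cells the average tends uniformly to Eq. (B4), and on the strips the difference is bounded. In a stratified system a single cell on each plane suffices, by periodicity. This proves (ii).

For (i), apply Eq. (A15) with sources of the third and second kind to Eq. (2.6). Since the infinite crystal contributes nothing and $\alpha=v\beta$, the ratio ${\bf F}({\bf x})/v$ converges locally uniformly to a continuous function ${\bf f}({\bf x})$. Sum the forces over the atoms in any rectangular box contained in $\Omega$. The sum tends to $\int{\bf f}\,d^3x$ and, by (ii), also to $\oint\sigma\cdot d{\bf A}$. As $\sigma$ is smooth in $\Omega$ and the box is arbitrary, $f_i=\partial_j\sigma_{ij}$. This is Eq. (2.9).
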